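\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TMO}{T^\circ\!M}
\newcommand{\TxMO}{T_x^\circ\!M}
\newcommand{\traco}{\mathcal{T}^\circ\!M}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathcal{L}_{#1}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\hlift}[1]{#1^{\scriptscriptstyle\mathrm{H}}}
\newcommand{\vlift}[1]{#1^{\scriptscriptstyle\mathrm{V}}}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{frontmatter}
\title{A short proof of the Hilbert form criteria for projective
Finsler metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Crampin, Mestdag and Saunders characterized the Hilbert 2-forms of a
projective class of sprays, and obtained from any such form a global
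pseudo-Finsler function when $H^2(M)=0$ and local Finsler functions
under a positivity condition. We give a short, self-contained proof
of this theorem. We integrate the 2-form once along the fibres of the
slit tangent bundle and choose the primitive with mean value zero on
each unit sphere. This one choice settles both the global question
and the positivity question. We also derive the equivalent criteria
in terms of multipliers, semi-basic 1-forms, almost Grassmann
structures and path space.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Euler-Lagrange equations of a Finsler function determine its
geodesics as oriented paths, and so single out a projective class of
sprays. The projective metrizability problem asks which classes arise
in this way. Criteria have been given in terms of
\begin{enumerate}
\item a multiplier, which is to be the fibre Hessian of the Finsler
function \cite{mult};
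\item a semi-basic 1-form, which is to be its Hilbert 1-form
\cite{BM};
\item a 2-form, which is to be its Hilbert 2-form, defined on the
slit tangent bundle \cite{CMS}, on a manifold with an almost
Grassmann structure \cite{Japan}, or on path space \cite{AP}.
\end{enumerate}
Crampin, Mestdag and Saunders \cite{CMS} proved that these criteria
are equivalent. Their central result is the criterion on the slit
tangent bundle, whose global form is Theorem~6 of \cite{CMS}. Our
purpose is to give a simpler proof of that theorem and of the
equivalences.

The proof in \cite{CMS}, which is the only one we know of, converts
the 2-form into a multiplier and then appeals to \cite{mult}. There
the multiplier is integrated twice, and the result is corrected with
the help of curvature identities until it satisfies the Rapcs\'ak
conditions. The local solutions are glued by \v{C}ech cohomology on a
good covering. Positivity is a separate matter:\ it is obtained from
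the triangle inequality, a strict form of the fundamental inequality,
and an estimate on hemispheres.

We replace all of this by the choice of a constant of integration.
Among the fibrewise primitives of the 2-form $\omega$ there is just
one, $\theta^0$, whose mean over each unit sphere of an auxiliary
Riemannian metric is zero. Since it is unique it is global, and
\[
\omega=d\theta^0+\tau^*\beta
\]
for a closed 2-form $\beta$ on the base. Since its mean is zero, the
function $\theta^0_iy^i$ is positive whenever $\omega$ satisfies the
positivity condition. It remains only to add a primitive of $\beta$.
The argument needs no curvature and no gluing, and it shows that the
class of $\beta$ is the exact obstruction to $\omega$ being the
Hilbert 2-form of a global function.

Several of the ingredients are known. The conditions on $\omega$, and
the use of Lie differentiation to prove that it is closed, go back to
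Crampin's work on the ordinary inverse problem \cite{MC}. Reading off
a Lagrangian from a semi-basic 1-form is standard; see \cite{BD,BM}.
Fibrewise integration over a coordinate patch occurs in
\cite[Lemma~2]{CMS}. Our normalization amounts to placing the Steiner
point of the dual unit ball at the origin, and Lemma~\ref{positive}
is a smooth case of the classical fact that this point is interior
\cite{Schneider}. Matveev \cite{Matveev} used the barycentre in a
similar way, to normalize a given Finsler function modulo 1-forms in
his study of almost isometries. A Finsler function together with a
2-form on the base defines a magnetic or gyroscopic system, as
studied in \cite{Tab,BC}. What we add is the observation that
normalizing the primitive disposes of the two hard steps in the
metrizability theorem at once.

Section~2 fixes notation, and Section~3 contains the whole proof of
the main theorem. In Section~4 we deduce the criteria for multipliers
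and 1-forms, and in Section~5 those for almost Grassmann structures
and path space. In Section~6 we show that the positivity condition
follows, up to sign, from the rank condition. We close with an
example.

\section{Sprays and Hilbert forms}

As in \cite{CMS}, $M$ is a smooth paracompact manifold of dimension
$n\geq3$. Its slit tangent bundle is $\tau:\TMO\to M$, with
coordinates $(x^i,y^i)$. We put $\partial_i=\partial/\partial x^i$,
$V_i=\partial/\partial y^i$ and $\Delta=y^iV_i$. A spray and its
horizontal fields are
\[
\Gamma=y^i\partial_i-2\Gamma^iV_i,\qquad
H_i=\partial_i-\Gamma^j_iV_j,\qquad \Gamma^j_i=V_i(\Gamma^j),
\]
where the $\Gamma^i$ are positively homogeneous of degree 2, so that
$\Gamma=y^iH_i$. The basis dual to $\{H_i,V_i\}$ is
$\{dx^i,\phi^i\}$, and we write $\hlift{v}=v^iH_i$,
$\vlift{v}=v^iV_i$. The projective class of $\Gamma$ consists of the
sprays $\Gamma-2P\Delta$. Any one of them spans with $\Delta$ the
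same involutive distribution $\D$. The characteristic distribution of
a 2-form is its kernel.

A tensor $h_{ij}(x,y)$ is \emph{quasi-regular} if its kernel is
$\langle y\rangle$. It is \emph{positive quasi-definite} if
$h_{ij}v^iv^j\geq0$, with equality exactly for $v\in\langle y\rangle$.

Let $F$ be a smooth function on $\TMO$, positively homogeneous of
degree 1. Its Hilbert 1-form is $\theta=V_i(F)dx^i$, its Hilbert
2-form is $d\theta$, and its Hessian is $h_{ij}=V_iV_j(F)$. We call
$F$ a \emph{pseudo-Finsler function} if $h$ is quasi-regular. In that
case, if one spray satisfies the Euler-Lagrange equations
$\Gamma(V_iF)=\partial_iF$, then the sprays that do so are exactly
those of its projective class, the \emph{geodesic class} of $F$. We
call $F$ a \emph{Finsler function} if it is positive and the Hessian
of $\frac12F^2$, namely $Fh+\theta\otimes\theta$, is positive
definite. The splitting $T_xM=\langle y\rangle\oplus\ker\theta$ shows
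that this holds if and only if $F$ is positive and $h$ is positive
quasi-definite.

For any semi-basic 1-form $\theta=\theta_idx^i$, put
$F=i_\Gamma\theta=\theta_iy^i$. Cartan's formula
$i_\Gamma d\theta=\lie{\Gamma}\theta-dF$ reads
\begin{equation}\label{cartan}
i_\Gamma d\theta=
\bigl(\Gamma(\theta_i)-\partial_iF\bigr)dx^i
+\bigl(\theta_i-V_iF\bigr)dy^i.
\end{equation}

\section{The criterion in terms of 2-forms}\label{main}

Fix a spray $\Gamma$. We call a 2-form $\omega$ on $\TMO$
\emph{admissible} if it satisfies the conditions of
\cite[Theorem~5]{CMS}:
\begin{enumerate}
\item $i_\Gamma\omega=i_\Delta\omega=0$;
\item $\lie{\Gamma}\omega=0$;
\item $\omega(V_i,V_j)=0$;
\item $d\omega(H_k,V_i,V_j)=0$.
\end{enumerate}
A 2-form satisfying condition~3 determines a tensor $h$ along $\tau$
and a quadratic form $q$, neither depending on the spray:
\[
h_{ij}=\omega(V_i,\partial_j)=\omega(V_i,H_j),\qquad
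q(v)=h_{ij}v^iv^j=\omega(\vlift{v},\hlift{v}).
\]
If $\omega=d\theta$ with $\theta$ semi-basic, then condition~3 holds
and $h_{ij}=V_i(\theta_j)$. (In \cite{CMS} the arguments in the
definition of $q$ are in the opposite order, which suits the form
$-d\theta$. The two conventions are exchanged by
$\omega\mapsto-\omega$.)

\begin{lem}\label{closed}
A 2-form is admissible if and only if it is closed and satisfies
conditions 1 and 3. In particular, admissibility depends only on the
projective class.
\end{lem}

\begin{proof}
For a closed form, condition~4 is trivial and condition~2 follows
from condition~1. Conversely, let $\omega$ be admissible and put
$\Theta=d\omega$, so that $\lie{\Gamma}\Theta=0$. Since $\omega$
pulls back to zero on each fibre, so does $\Theta$. With condition~4
this gives $\Theta(V_i,V_j,\cdot)=0$.

The fields $Z_i=[V_i,\Gamma]=\partial_i-2\Gamma^j_iV_j$ form a local
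basis with the $V_i$. Applying $\lie{\Gamma}$ to
$\Theta(V_i,V_j,\cdot)=0$ gives
$\Theta(V_i,Z_j,\cdot)=\Theta(V_j,Z_i,\cdot)$. Thus
$\Theta(V_i,Z_j,Z_k)$ is symmetric in $i,j$ and skew in $j,k$, and so
is zero. Hence $i_{V_i}\Theta=0$. Applying $\lie{\Gamma}$ once more
gives $i_{Z_i}\Theta=0$. So $\Theta=0$.
\end{proof}

Now choose a Riemannian metric on $M$, and let $S_x\subset T_xM$ be
its unit sphere at $x$. We regard a semi-basic 1-form as a family of
maps $\TxMO\to T_x^*M$, so that it has a mean value over each $S_x$.

\begin{lem}\label{primitive}
Let $\omega$ be a closed 2-form satisfying condition~3. There is a
unique semi-basic 1-form $\theta^0$ on $\TMO$ which satisfies
$V_i(\theta^0_j)=h_{ij}$ and has mean zero over every $S_x$. Moreover
\[
\omega=d\theta^0+\tau^*\beta
\]
for a closed 2-form $\beta$ on $M$.
\end{lem}

\begin{proof}
By condition~3,
\begin{equation}\label{fibre}
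d\omega(V_k,V_i,\partial_j)=V_k(h_{ij})-V_i(h_{kj}).
\end{equation}
So the $T^*_xM$-valued 1-form $h_{ij}\,dy^i\otimes dx^j$ on $\TxMO$
is closed. As $n\geq3$, the fibre $\TxMO$ is simply connected. The
form therefore has a primitive, unique up to a constant covector, and
exactly one primitive has mean zero over $S_x$. This defines
$\theta^0$. It is smooth in $(x,y)$:\ in a local orthonormal frame it
is obtained by integrating along paths in $\R^n-\{0\}$ that do not
depend on $x$, and then subtracting the mean over a fixed sphere.

The form $\omega-d\theta^0$ vanishes on the pairs $(V_i,V_j)$ and
$(V_i,\partial_j)$, so it is semi-basic. It is also closed, so its
coefficients are constant on the connected fibres. It is therefore
the pull-back of a closed form $\beta$.
\end{proof}

\begin{lem}\label{positive}
If $\omega$ is admissible and $q$ is positive quasi-definite, then
$F_0=\theta^0_iy^i$ is positive on $\TMO$.
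\end{lem}

\begin{proof}
We have $\Delta(\theta^0_j)=\omega(\Delta,\partial_j)=0$, so
$\theta^0$ is constant along rays. Fix $x$ and $y\in\TxMO$, and let
$z\in S_x$ not be a multiple of $y$. The function
$t\mapsto\theta^0_j(z+ty)y^j$ has derivative $q_{z+ty}(y)>0$. As
$t\to\infty$ it tends to $F_0(y)$, because
$\theta^0(z+ty)=\theta^0(y+z/t)$. Hence
\[
\theta^0_j(z)y^j<F_0(y)
\]
for all but two points $z$ of $S_x$. Taking the mean over $z$ gives
$0<F_0(y)$.
\end{proof}

The following theorem contains Theorem~6 of \cite{CMS}.

\begin{thm}\label{global}
Let a projective class of sprays on $\TMO$ be given.
\begin{enumerate}
\item[(a)] If its sprays satisfy the Euler-Lagrange equations of a
positively-homogeneous function $F$, then the Hilbert 2-form of $F$
is admissible and $h$ is the Hessian of $F$. If $F$ is a Finsler
function then $q$ is positive quasi-definite.
\item[(b)] Conversely, let $\omega$ be admissible and $U\subset M$
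open. Then $\omega$ is the Hilbert 2-form of a positively-homogeneous
function $F$ on $\tau^{-1}U$ if and only if $\beta$ is exact on $U$.
Every spray of the class satisfies the Euler-Lagrange equations of
such an $F$.
\item[(c)] Let $\omega$ be admissible with $q$ positive
quasi-definite. Then the class is the geodesic class of a Finsler
function over a neighbourhood of each point of $M$. If $\beta$ is
exact, and in particular if $H^2(M)=0$, it is the geodesic class of a
global pseudo-Finsler function.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\theta$ be the Hilbert 1-form. By homogeneity
$\theta_iy^i=F$ and $i_\Delta d\theta=\lie{\Delta}\theta=0$, and
\eqref{cartan} gives $i_\Gamma d\theta=0$. So $d\theta$ is admissible
by Lemma~\ref{closed}, and $h_{ij}=V_i(\theta_j)=V_iV_j(F)$. The last
assertion was noted in Section~2.

(b) Suppose that $\beta=d\alpha$ on $U$, and put
\[
\theta=\theta^0+\tau^*\alpha,\qquad F=\theta_iy^i=F_0+\alpha_iy^i.
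\]
Then $d\theta=\omega$, so \eqref{cartan} vanishes for every spray of
the class. Its $dy^i$ terms give $\theta_i=V_i(F)$. Hence
$\Delta(F)=F$, and $\theta$ is the Hilbert 1-form of $F$. Its $dx^i$
terms are then the Euler-Lagrange equations.

Conversely, if $\omega=d\theta$ over $U$ with $\theta$ a Hilbert
1-form, then $V_i(\theta_j-\theta^0_j)=0$. So
$\theta=\theta^0+\tau^*\alpha$ for some $\alpha$, and
$\beta=d\alpha$.

(c) The functions $F$ of part (b) have Hessian $h$, so they are
pseudo-Finsler functions with the given geodesic class. Taking $U=M$
gives the global assertion. Near any point $x_0$ the Poincar\'e lemma
provides $\alpha$ with $d\alpha=\beta$, and after subtracting a
closed form with constant coefficients we may assume that
$\alpha(x_0)=0$. Then $F=F_0>0$ on $S_{x_0}$ by Lemma~\ref{positive}.
By compactness of the spheres, $F>0$ over a neighbourhood of $x_0$,
and there $F$ is a Finsler function.
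\end{proof}

In case (c) the function $F_0$ is positive, and locally it differs
from $F$ by a function linear in $y$. It is thus a global Finsler
function, whatever $H^2(M)$ may be, and the sprays of the class
satisfy the magnetic equations
\[
\Gamma(V_iF_0)-\partial_iF_0=\beta(\partial_i,y).
\]
Note also that Lemma~\ref{primitive} gives at once Theorem~7 of
\cite{CMS}:\ if $H^2(M)=0$, a closed 2-form satisfying condition~3
has a global semi-basic primitive.

\section{Multipliers and semi-basic 1-forms}

The Helmholtz conditions on a tensor $h$ along $\tau$ are
\[
h_{ij}=h_{ji},\quad h_{ij}y^j=0,\quad V_k(h_{ij})=V_j(h_{ik}),\quad
(\nabla h)_{ij}=0,\quad h_{ik}W^k_j=h_{jk}W^k_i.
\]
Here $(\nabla h)_{ij}=\Gamma(h_{ij})-\Gamma^k_ih_{kj}
-\Gamma^k_jh_{ik}$. The Weyl tensor has the form
$W^k_j=R^k_j-\rho\,\delta^k_j-\rho_jy^k$ for certain functions
$\rho$ and $\rho_j$, where the Jacobi endomorphism $R^k_j$ is defined
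by the second of the relations
\[
[\Gamma,V_i]=-H_i+\Gamma^k_iV_k,\qquad
[\Gamma,H_i]=\Gamma^k_iH_k+R^k_iV_k.
\]
Given the first two conditions, we may therefore replace $W$ by $R$
in the last. The calculation that follows is essentially the one in
\cite[Theorem~5]{CMS}.

\begin{thm}\label{multiplier}
The map $\omega\mapsto h$ is a bijection from admissible 2-forms to
tensors satisfying the Helmholtz conditions. Its inverse is
$h\mapsto h_{ij}\phi^i\wedge dx^j$, for any spray of the class.
\end{thm}

\begin{proof}
A 2-form satisfying condition~3 is determined by the arbitrary tensor
$h_{ij}$ and the skew tensor $a_{ij}=\omega(H_i,H_j)$. The bracket
relations give
\begin{align*}
(\lie{\Gamma}\omega)(V_i,V_j)&=h_{ij}-h_{ji},\\
(\lie{\Gamma}\omega)(V_i,H_j)&=(\nabla h)_{ij}+a_{ij},\\
(\lie{\Gamma}\omega)(H_i,H_j)&=(\nabla a)_{ij}
+h_{ki}R^k_j-h_{kj}R^k_i.
\end{align*}
If $h$ is symmetric then so is $\nabla h$. So condition~2 holds if
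and only if $h$ is symmetric, $\nabla h=0$, $a=0$, and $h_{ik}R^k_j$
is symmetric. In that case $\omega=h_{ij}\phi^i\wedge dx^j$, and
condition~1 says that $h_{ij}y^j=0$. By \eqref{fibre}, condition~4 is
the remaining Helmholtz condition.
\end{proof}

In particular $\rk\omega=2\rk h$ for an admissible form, so its
characteristic distribution equals $\D$ exactly when $h$ is
quasi-regular. Parts (a) and (b) of Theorem~\ref{global} now give the
following.

\begin{cor}\label{pseudo}
Let $U\subset M$ be open with $H^2(U)=0$. A projective class is the
geodesic class of a pseudo-Finsler function over $U$ if and only if
there is an admissible 2-form over $U$ with characteristic
distribution $\D$, or equivalently a quasi-regular solution of the
Helmholtz conditions over $U$.
\end{cor}

The differential conditions of Bucataru and Muzsnay \cite{BM} on a
semi-basic 1-form, $\lie{\Delta}\theta=d_J\theta=d_H\theta=0$, are in
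components
\begin{equation}\label{bm}
y^iV_i(\theta_j)=0,\qquad V_i(\theta_j)=V_j(\theta_i),\qquad
H_i(\theta_j)=H_j(\theta_i).
\end{equation}

\begin{cor}\label{oneform}
A semi-basic 1-form $\theta$ satisfies \eqref{bm} if and only if
$d\theta$ is admissible, and then $h_{ij}=V_i(\theta_j)$ satisfies
the Helmholtz conditions. Every solution of the Helmholtz conditions
arises in this way locally, and globally if $H^2(M)=0$.
\end{cor}

\begin{proof}
For $\omega=d\theta$ we have $h_{ij}=V_i(\theta_j)$ and, since
$[H_i,H_j]$ is vertical, $a_{ij}=H_i(\theta_j)-H_j(\theta_i)$. So
\eqref{bm} says that $h$ is symmetric, $h_{ij}y^j=0$ and $a=0$. These
properties imply condition~1, and hence admissibility by
Lemma~\ref{closed}. By Theorem~\ref{multiplier} they hold for every
admissible form. Finally, the admissible form corresponding to a
given $h$ is $d(\theta^0+\tau^*\alpha)$ wherever $\beta=d\alpha$.
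\end{proof}

\section{Almost Grassmann structures and path space}

The almost Grassmann structure of \cite{Japan,CMS} is defined on a
slit vector bundle $\traco$, obtained by tensoring $TM$ with a line
bundle of densities. Its fibre coordinates $u^i$ are a positive
multiple of the $y^i$, so $\traco$ and $\TMO$ have the same bundle of
rays. On either space, the closed 2-forms annihilated by $\Delta$ are
the pull-backs of the closed 2-forms on the bundle of rays. Such
forms on the two spaces therefore correspond bijectively. In
coordinates one writes $u$ for $y$, and we use the same symbols
$V_i$, $H_i$, $\Delta$, $\D$ on both spaces. The $n$-dimensional
plane generators of the Segre cones are then the subspaces
\[
\langle s\K_1+tV_1,\ldots,s\K_n+tV_n\rangle,\qquad
\K_i=H_i+\frac{V_i(\Gamma^k_k)}{n+1}\Delta,\qquad (s,t)\neq(0,0).
\]

\begin{thm}\label{grass}
The admissible 2-forms with characteristic distribution $\D$
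correspond bijectively to the closed 2-forms on $\traco$ with
characteristic distribution $\D$ for which all the $n$-dimensional
plane generators are isotropic.
\end{thm}

\begin{proof}
Isotropy of the generator with $s=0$ is condition~3, so such a form
on $\traco$ corresponds to an admissible form by Lemma~\ref{closed}.
Conversely, an admissible form is closed, and by
Theorem~\ref{multiplier} it satisfies
\[
\omega(s\K_i+tV_i,s\K_j+tV_j)=s^2a_{ij}+st(h_{ij}-h_{ji})=0.\qedhere
\]
\end{proof}

Suppose next that the leaves of $\D$ are the fibres of a surjective
submersion $\pi:\TMO\to P_\D$ onto a manifold, the path space, of
dimension $2n-2$. The only vertical direction in $\D$ is that of
$\Delta$, so $\hat{x}=\pi(\TxMO)$ is an immersed submanifold of
dimension $n-1$.

\begin{thm}\label{path}
The map $\Omega\mapsto\pi^*\Omega$ is a bijection from the symplectic
forms on $P_\D$ for which every $\hat{x}$ is Lagrangian to the
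admissible 2-forms with characteristic distribution $\D$.
\end{thm}

\begin{proof}
The fibres of $\pi$ are connected, so the closed 2-forms satisfying
condition~1 are exactly the pull-backs of closed 2-forms $\Omega$ on
$P_\D$. The characteristic distribution of $\pi^*\Omega$ is $\D$ if
and only if $\Omega$ is non-degenerate. Condition~3 holds if and only
if $\Omega$ vanishes on every $\hat{x}$. Now use Lemma~\ref{closed}.
\end{proof}

By Theorem~\ref{global}, a pseudo-Finsler function with the given
geodesic class yields a form of each of these two kinds. Conversely,
a form of either kind yields pseudo-Finsler functions locally, and a
global one if $H^2(M)=0$. This proves Theorems~8 and~9 of
\cite{CMS}. The converse part of the latter is to be read locally, as
it is in the proof given there; Section~7 shows that this is
necessary.

\section{The rank condition}

In \cite{CMS} the positivity of $q$ is also translated into
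conditions on Segre cones and on Jacobi fields. Up to sign, however,
it already follows from the rank condition. The proof is the
classical farthest-point argument for compact hypersurfaces with
nowhere-zero Gauss curvature, which is familiar from Hadamard's
theorem on ovaloids. For positive functions the result is due to
Lovas \cite{Lovas}.

\begin{prop}\label{rank}
Let $M$ be connected, and let $\omega$ be admissible with
characteristic distribution $\D$. Then either $q$ or $-q$ is positive
quasi-definite everywhere.
\end{prop}

\begin{proof}
The symmetric tensor $h$ has constant rank $n-1$ on the connected
manifold $\TMO$. Its signature is therefore constant, and it suffices
to find it at one point. Use orthonormal coordinates in some $T_xM$.
The function $f=\frac12\sum_k(\theta^0_k)^2$ is constant along rays,
so it attains its maximum on $\TxMO$ at some $y$. There
$0=V_i(f)=\sum_kh_{ik}\theta^0_k$, whence $\theta^0_k=cy^k$ for some
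number $c$. Differentiating $h_{ik}y^k=0$ gives
$y^kV_j(h_{ik})=-h_{ij}$, so the Hessian of $f$ at $y$ is the matrix
$h^2-ch$. This is negative semi-definite. Every non-zero eigenvalue
$\mu$ of $h$ thus satisfies $c\mu\geq\mu^2>0$, and so has the sign of
$c$.
\end{proof}

Applying Theorem~\ref{global}(c) to $\omega$ or $-\omega$, we see
that each of the criteria of Corollary~\ref{pseudo} and
Theorems~\ref{grass} and~\ref{path} produces local Finsler functions
with no further hypothesis.

\section{Example}

Let $g$ be a Riemannian metric and $b$ a closed 2-form on $M$. Define
$Y$ by $g(Yv,w)=-b(v,w)$, and let $\Gamma$ be the spray whose
geodesics satisfy $D\dot\gamma/dt=|\dot\gamma|\,Y\dot\gamma$. The
Hilbert 1-form $\theta_g$ of the norm $|y|$ satisfies
$i_\Gamma d\theta_g=g(Yy,\cdot)$. Hence
$\omega=d\theta_g+\tau^*b$ is admissible, and $q$ is positive
quasi-definite. Since $\theta_g$ is odd in $y$, its mean over each
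unit sphere of $g$ is zero. So our construction returns
$\theta^0=\theta_g$, $F_0=|y|$ and $\beta=b$.

For Euclidean $\R^3$ with $b=-dx^1\wedge dx^2$ this is the spiral
example of \cite{mult,CMS}, which extends Shen's circle example
\cite{Shen}. A primitive of $b$ vanishing at $x_0$ gives the local
Finsler function found there,
\[
F=|y|+\tfrac12(x^2-x_0^2)y^1-\tfrac12(x^1-x_0^1)y^2.
\]

Now take $M=\mathbb{CP}^2$ with the Fubini-Study metric, and let $Y$
be the complex structure. The geodesics of $\Gamma$ are the
positively-oriented circles of geodesic curvature 1 in the projective
lines. Each is determined by its line and its centre, so the path
space exists and is the flag manifold of $\mathbb{C}^3$. By
Theorem~\ref{path} it carries a symplectic form for which every
$\hat{x}$ is Lagrangian.

Nevertheless the class is not the geodesic class of any global
pseudo-Finsler function $F$. If it were, then by
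Proposition~\ref{rank} we could assume the Hessian of $F$ to be
positive quasi-definite. The group $\mathrm{SU}(3)$ preserves
$\Gamma$ and is transitive on unit vectors, so the average of $F$
over this group would be $c|y|$, with $c>0$ because its Hessian is
again positive quasi-definite. The Euler-Lagrange equations are
linear in $F$, so $\Gamma$ would satisfy those of $|y|$. This
contradicts $i_\Gamma d\theta_g=g(Yy,\cdot)\neq0$. The cohomological
hypothesis in Theorem~\ref{global}(c) therefore cannot be omitted,
even when the path space is a manifold.

\end{document}
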